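\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Communication Lower Bound\\
for High-Dimensional Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial, Pitassi and Shraibman proved that the Number On the Forehead (NOF)
complexity of every high-dimensional permutation tends to infinity with its
order. Their proof is a reduction to the hypergraph removal lemma. We give a
short finite proof from first principles. Its main step expresses an arbitrary
function, up to a small error, through random labels of very low discrepancy.
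Each label is given by a one-line formula.

For three players we recover in full their lower bounds for arbitrary
permutations. For $k\ge4$ players our bound is of inverse Ackermann type. It
is stronger than what the known forms of the removal lemma give. It is weaker
than the $\log^*$ rate stated in their paper, which rests on a tower-type
removal bound that, as far as we know, has never been proved.
\end{abstract}

\section{Introduction}

In the NOF model of Chandra, Furst and Lipton \cite{CFL}, $k$ players compute
$f(x_1,\ldots,x_k)$ by writing bits on a blackboard, and player $i$ knows
every argument other than $x_i$. The first lower bound in this model came from
Ramsey theory. It says that a bounded number of bits does not suffice to test
whether $x_1+\cdots+x_k=n$.

Linial, Pitassi and Shraibman \cite{LPS} discovered that this phenomenon does
not depend on addition. Call $f:[n]^k\to\{0,1\}$ a \emph{permutation} if it
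takes the value $1$ exactly once on each axis-parallel line. Their main
theorem is that for fixed $k\ge3$ the complexity of every permutation tends to
infinity with $n$, and that for $k=3$ it is $\Omega(\log\log\log n)$. The
second statement has a short elementary proof. The first is deduced from the
hypergraph removal lemma, which carries all of its difficulty. Our aim is to
prove it directly.

\subsection{Our Contributions}

As in \cite{LPS}, we treat the wider class of \emph{linjections}, where the
last argument ranges over $[N]$ with $N\ge n$. Write $D_k(f)$ for the
deterministic NOF complexity, $\alpha_k(f)$ for the largest size of a cylinder
intersection inside $f^{-1}(1)$, and $\chi_k(f)$ for the number of such sets
needed to cover $f^{-1}(1)$. Section~\ref{sec:basics} has the definitions.

Let $\Ack_1(w)=2^w$, and let $\Ack_{d+1}(w)$ be the result of applying
$\Ack_d$ to the number $1$ a total of $w$ times. Let $\lambda_d(n)$ be the
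least $w\ge0$ with $\Ack_d(w)\ge n$. Thus $\lambda_2=\log^*$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a $\beta>0$ such that every linjection
$f:[n]^{k-1}\times[N]\to\{0,1\}$ satisfies
\[
\alpha_k(f)\le \frac{4\,n^{k-2}N}{2^{\beta\lambda_{k-1}(n)}}.
\]
In particular, $D_k(f)\ge\beta\lambda_{k-1}(n)-2$ for every permutation $f$.
\end{theorem}

For $k=3$ this contains both density bounds of \cite{LPS}. It gives
$\alpha_3(f)=O(nN/\log^*n)$ for all $N$, and
$\alpha_3(f)=O(n^2/2^{c\log^*n})$ for $N\le n2^{c\log^*n}$, with $c=\beta/2$.
The latter was obtained there from Fox's theorem \cite{Fox}, which we do not
use.

For $k\ge4$, the bound stated in \cite{LPS} is $O(kn^{k-2}N/\log^*n)$, and
\emph{we do not prove this rate}. Its derivation quotes the hypergraph removal
lemma with a tower-type bound. The proofs cited for that lemma give only
bounds of the form $\Ack_{k-1}(\mathrm{poly}(1/\e))$ at best; see the
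discussion in \cite{MS2}. With such a bound, the argument of \cite{LPS} saves
a power of $\lambda_{k-1}(n)$. Theorem~\ref{thm:main} saves an exponential in
$\lambda_{k-1}(n)$.

For completeness we also prove the sharper covering bound for three players.
Here the argument is that of \cite{LPS}, and only the bookkeeping is ours.

\begin{theorem}\label{thm:three}
If $f:[n]^2\times[N]\to\{0,1\}$ is a linjection and $L=\chi_3(f)$, then
\[
\log n<(2^L-1)\log(3NL/n).
\]
In particular, $\chi_3(f)\ge\log\log n-O(\log\log\log n)$ for every
permutation $f$.
\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. Given
$S\subseteq f^{-1}(1)$, we attach a random label to each nonempty proper
subset of the coordinates. The labels behave like independent uniform
variables, and they nearly decide membership in each of the $k$ projections of
$S$. Now take the labels of a typical point of $S$. A constant fraction of all
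inputs share these labels, and most of those inputs lie over all $k$
projections. So $S$ cannot be a cylinder intersection if it is large. The
only tools we need are conditional entropy and the pigeonhole principle.

\subsection{Related Work}

Beigel, Gasarch and Glenn \cite{BGG} studied the permutations that come from
abelian groups. For these, much better bounds are now known when $k=3$ or $4$,
by the work of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. Their
method relies on the group structure. The reduction to a removal lemma in
\cite{LPS} follows Solymosi \cite{Sol}, and the argument for
Theorem~\ref{thm:three} is close to one of Graham and Solymosi \cite{GS}.

The hypergraph removal lemma is due to Gowers \cite{Gow} and to Nagle,
R\"odl, Schacht and Skokan \cite{NRS,RSk}. Further finite proofs were given by
Tao \cite{Tao1}, R\"odl and Schacht \cite{RSc} and Ishigami \cite{Ish}. They
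regularize a system of partitions and then count inside cells of varying
density. The infinitary proofs of Tao \cite{Tao2}, Elek and Szegedy \cite{ES}
and Towsner \cite{Tow} replace this bookkeeping by a limit object and measure
theory, and state no bounds.

Our plan is closest to that of Elek and Szegedy. Theorem~\ref{thm:labels}
below is a randomized form of their regularity lemma, which they obtain from
an ultraproduct. It is also akin to the regular approximation lemma of
\cite{RSc} and to the Aldous--Hoover representation \cite{Ald}. Our last step
imitates their use of Lebesgue density points.

The greedy refinement we use is that of Frieze and Kannan \cite{FK}, and
playing a coarse partition against a fine one is as in \cite{Tao1,CF}. The
entropy potential comes from \cite{Tao3,Fox}. Moshkovitz and Shapira
\cite{MS1} combined it with Pinsker's inequality and a random equalization of
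densities to reprove Fox's bound for graphs. This is the nearest finite
precursor of our argument.

What we add is the observation that the randomized quantile transform of
statistics \cite{Rus} produces the labels directly, at every level and in the
finite setting. No limit is taken and no hypergraph is modified. All cells
have nearly equal measure, so that counting takes one paragraph.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:basics} fixes notation and
proves one entropy inequality. Section~\ref{sec:labels} constructs the labels,
and Section~\ref{sec:lower} derives the lower bounds.
Section~\ref{sec:open} poses two questions.

\section{Basics}\label{sec:basics}

Throughout, $k\ge3$ is fixed and implied constants depend only on $k$. The
base of $\log$ is $2$, while entropies use natural logarithms.

\subsection{Linjections and Cylinder Intersections}

A \emph{face} is a subset $J\subseteq[k]$, and $x_J$ denotes the restriction
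of $x$ to $J$. In a product space with coordinate set $J$, a \emph{cylinder
intersection} is a set of the form
\[
\{y:\ y_{J\setminus\{j\}}\in C_j\text{ for all }j\in J\}.
\]
When $|J|=1$, such a set is empty or is the whole space. For a set $S$ of
$k$-tuples, let $S_I$ be its projection to $I$. The \emph{closure} of $S$ is
\[
\bar S=\{x:\ x_I\in S_I\text{ whenever }|I|=k-1\}.
\]
It is the smallest cylinder intersection that contains $S$.

\begin{definition}
A function $f:[n]^{k-1}\times[N]\to\{0,1\}$ with $N\ge n$ is a
\emph{linjection} if $f^{-1}(1)$ meets each axis-parallel line at most once,
and each line in the last direction exactly once.
\end{definition}

Permutations are the case $N=n$. The inputs that lead to a given transcript of
a protocol form a cylinder intersection \cite{KN}. Hence
\begin{equation}\label{eq:cc}
D_k(f)\ge\log\chi_k(f)\ge\log\bigl(n^{k-1}/\alpha_k(f)\bigr).
\end{equation}

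\subsection{A Little Entropy}

We use the following standard variant of Pinsker's inequality.

\begin{lemma}\label{lem:pinsker}
Let $c$ and $v$ be finitely valued random variables, and let $u$ be a function
of $v$. For every set $A$ of values of $c$,
\[
\sum_{a\in A}\Ex\bigl|\Pr[c=a\mid v]-\Pr[c=a\mid u]\bigr|
\le2\sqrt{\Pr[c\in A]\,\bigl(H(c\mid u)-H(c\mid v)\bigr)}.
\]
\end{lemma}

\begin{proof}
Put $\phi_a=\Pr[c=a\mid v]$ and $\psi_a=\Pr[c=a\mid u]$. Since
$\ln y\ge2-2/\sqrt y$,
\[
H(c\mid u)-H(c\mid v)=\Ex\sum_a\phi_a\ln\frac{\phi_a}{\psi_a}
\ge\Ex\sum_a\bigl(2\phi_a-2\sqrt{\phi_a\psi_a}\bigr)
=\Ex\sum_a\bigl(\sqrt{\phi_a}-\sqrt{\psi_a}\bigr)^2.
\]
Also $\Ex\sum_{a\in A}(\sqrt{\phi_a}+\sqrt{\psi_a})^2\le4\Pr[c\in A]$. Now
apply Cauchy--Schwarz.
\end{proof}

\section{Labels of Low Discrepancy}\label{sec:labels}

Let $x$ be uniform in $[n]^k$. Give each face $J$ a \emph{coin} $\omega_J$,
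uniform in $(0,1]$, with $x$ and all the coins independent.

\begin{definition}
A \emph{label} on a nonempty face $J$ is a function $\ell_J$ of
$(x_J,\omega_J)$ with values in a set $[m_J]$. Its \emph{discrepancy} is the
maximum of
\[
\bigl|\Pr[\ell_J=b,\ x_J\in C]-\Pr[x_J\in C]/m_J\bigr|
\]
over all $b\in[m_J]$ and all cylinder intersections $C\subseteq[n]^J$.

A \emph{$d$-labeling} $\ell$ consists of a label on each face $J$ with
$1\le|J|\le d$. Its \emph{size} is $m=\prod_Jm_J$, and $\ell^I$ denotes the
tuple of labels on the subsets of $I$. The labeling is \emph{$\e$-uniform} if
every label has discrepancy at most $\e/m$. It \emph{$\e$-predicts} a function
$c$ of $x_I$ if some function of $\ell^I$ equals $c$ with probability at least
$1-\e$.
\end{definition}

\begin{theorem}\label{thm:labels}
For all $0\le d<k$, $T\ge1$ and $0<\e\le1$ there is an integer $M$,
independent of $n$, with the following property. Given a function
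$c_J:[n]^J\to[T]$ for each face $J$ of size $d$, there is an $\e$-uniform
$d$-labeling of size at most $M$ that $\e$-predicts every $c_J$.
\end{theorem}

We write $M_d(T,\e)$ for the least such $M$. It is nondecreasing in $T$ and in
$1/\e$.

\subsection{A Single Label}

In the next lemma, $u$ is a coarse description of $x_J$ and $v$ is a fine one.
We build the label from $v$, but decode it using only $u$.

\begin{lemma}\label{lem:one}
Let $c\in[T]$ and $v$ be functions of $x_J$, and let $u$ be a function of $v$.
Suppose that $\Pr[c\ne T]\le\sigma$, that $H(c\mid u)-H(c\mid v)\le\gamma$,
and that
\[
H(c\mid v)-H(c\mid v,\one_C)\le\eta^2/4
\quad\text{for every cylinder intersection }C\subseteq[n]^J.
\]
Then for every integer $\mu\ge1$ there is a label $\ell_J\in[\mu]$ of
discrepancy at most $\eta$, such that some function of $(\ell_J,u)$ differs
from $c$ with probability at most $2T(1/\mu+2\sqrt{\sigma\gamma})$.
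\end{lemma}

\begin{proof}
Put $F_a=\Pr[c\le a\mid v]$ and $G_a=\Pr[c\le a\mid u]$, and define
\[
U=F_{c-1}+\omega_J\,(F_c-F_{c-1}),\qquad \ell_J=\lceil\mu U\rceil .
\]
Given $v$, each interval $(F_{a-1},F_a]$ is chosen with probability equal to
its length, and $U$ is a uniform point of the chosen interval. So, given $v$,
the variable $U$ is uniform in $(0,1]$.

\emph{Discrepancy.} Fix $b$ and $C$. Let $\rho_a\in[0,1]$ be the fraction of
$(F_{a-1},F_a]$ that lies in $(\frac{b-1}\mu,\frac b\mu]$, or $0$ if the
former interval is empty. This is a function of $v$. We have
$\Pr[\ell_J=b\mid x]=\rho_c$ and $\sum_a\rho_a\Pr[c=a\mid v]=1/\mu$. Therefore
\[
\Pr[\ell_J=b,\ x_J\in C]-\frac{\Pr[x_J\in C]}{\mu}
=\Ex\Bigl[\one_C\sum_a\rho_a
\bigl(\Pr[c=a\mid v,\one_C]-\Pr[c=a\mid v]\bigr)\Bigr].
\]
By Lemma~\ref{lem:pinsker}, this is at most $\eta$ in absolute value.

\emph{Prediction.} Since $c=1+|\{a<T:F_a<U\}|$, we guess
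$1+|\{a<T:G_a<\ell_J/\mu\}|$. If the guess is wrong, the two comparisons
disagree for some $a<T$, and then
\[
|U-F_a|\le|F_a-G_a|+1/\mu .
\]
As $U$ is uniform given $v$, this event has probability at most
$2\,\Ex|F_a-G_a|+2/\mu$. Lemma~\ref{lem:pinsker} with $A=[T-1]$ gives
$\Ex|F_a-G_a|\le2\sqrt{\sigma\gamma}$. It remains to sum over $a$.
\end{proof}

\subsection{The Induction}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
For $d=0$ the only function is constant, and the empty labeling has size $1$.
Let $d\ge1$. Below, $J$ ranges over the $r=\binom kd$ faces of size $d$, and
$I$ over the faces of size $d-1$.

Fix positive numbers $\sigma\ge\max_J\Pr[c_J\ne T]$ and $h\ge\sum_JH(c_J)$.
For the present theorem we take $\sigma=1$ and $h=2^kT$. Smaller values will
be used once, in Section~\ref{sec:rate}. Set
\[
\mu=\Bigl\lceil\frac{8T}\e\Bigr\rceil,\qquad
\gamma=\frac{\e^2}{256\,T^2\sigma},\qquad
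\e'=\frac{\e}{2k\mu^r},\qquad
\eta(s)=\frac{\e}{\mu^rM_{d-1}(2^s,\e')}.
\]

\noindent{\bf Step I: Greedy refinement.} For $s=0,1,2,\ldots$ we construct
functions $q_I^s$ of $x_I$, each taking at most $2^s$ values. The $q^0_I$ are
constant. Write
\[
v_J^s=(q_I^s)_{I\subset J},\qquad h_s=\sum_JH(c_J\mid v_J^s).
\]
To pass from $s$ to $s+1$, choose the face $J$ and the cylinder intersection
$C\subseteq[n]^J$ that maximize the \emph{gain}
$H(c_J\mid v_J^s)-H(c_J\mid v_J^s,\one_C)$. The set $C$ is defined by one
condition on $x_I$ for each $I\subset J$. Append the truth value of that
condition to $q_I^s$, and leave the other functions as they are. No summand of
$h_s$ ever increases, and $v_J^{s+1}$ determines $\one_C$. Hence every gain
available at time $s$ is at most $h_s-h_{s+1}$.

\smallskip
\noindent{\bf Step II: Two stopping times.} Let $R=\lceil h/\gamma\rceil$, and
define
\begin{equation}\label{eq:rec}
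s_0=0,\qquad s_{t+1}=s_t+\lceil4\gamma/\eta(s_t)^2\rceil .
\end{equation}
Since $0\le h_s\le h$, some $t<R$ has $h_{s_t}-h_{s_{t+1}}\le\gamma$. Put
$s=s_t$. By the pigeonhole principle again, some $s'$ with $s\le s'<s_{t+1}$
has $h_{s'}-h_{s'+1}\le\eta(s)^2/4$.

\smallskip
\noindent{\bf Step III: The labels.} By Steps I and II, Lemma~\ref{lem:one}
applies to each $c_J$ with $u=v_J^s$, $v=v_J^{s'}$ and $\eta=\eta(s)$. It
gives a label $\ell_J\in[\mu]$ of discrepancy at most $\eta(s)$, such that
$c_J$ can be guessed from $(\ell_J,v_J^s)$ with error at most $\e/2$.

For the smaller faces, apply the induction hypothesis to the coarse functions
$q_I^s$. It gives an $\e'$-uniform $(d-1)$-labeling of size
$m'\le M_{d-1}(2^s,\e')$ that $\e'$-predicts each of them.

Together these labels form a $d$-labeling of size $m=\mu^rm'$. It is
$\e$-uniform, because both $\eta(s)$ and $\e'/m'$ are at most $\e/m$. To
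predict $c_J$, first guess the $d$ entries of $v_J^s$ and then use $\ell_J$.
The error is at most $d\e'+\e/2\le\e$. Finally,
\begin{equation}\label{eq:size}
m\le\mu^rM_{d-1}(2^{s_R},\e'),
\end{equation}
and the right side depends only on $k,d,T$ and $\e$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Lower Bounds for Every $k$}\label{sec:closure}

Theorem~\ref{thm:main} follows from an estimate on closures.

\begin{theorem}\label{thm:closure}
Let $S\subseteq[n]^k$ meet every axis-parallel line at most once, and let
$|S|=pn^{k-1}$ with $p>0$. Then
\[
|\bar S|\ge\frac{n^k}{\Ack_{k-1}\bigl(O(\log(2/p))\bigr)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a largest cylinder intersection inside $f^{-1}(1)$, and keep only the
points whose last coordinate is among the $n$ most frequent values. After
renaming these values we have a cylinder intersection $S\subseteq[n]^k$ that
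meets each line at most once, with
\[
p=|S|/n^{k-1}\ge\alpha_k(f)/(n^{k-2}N).
\]
Since $|\bar S|=|S|\le n^{k-1}$, Theorem~\ref{thm:closure} gives
$\lambda_{k-1}(n)=O(\log(2/p))$. This is the claimed bound on $\alpha_k(f)$.
The bound on $D_k(f)$ follows from \eqref{eq:cc}.
\end{proof}

To prove Theorem~\ref{thm:closure} we need to know that the labels outside a
face are almost independent of events on that face.

\begin{lemma}\label{lem:count}
Let $\ell$ be an $\e$-uniform $(k-1)$-labeling of size $m$, and let
$b\in\prod_J[m_J]$. For $I\subsetneq[k]$, let $\kappa_I$ be the product of
$1/m_J$ over the labeled faces $J\not\subseteq I$. Then for every
$B\subseteq[n]^I$,
\[
\bigl|\Pr[\ell=b,\ x_I\in B]-\kappa_I\Pr[\ell^I=b^I,\ x_I\in B]\bigr|
\le2^k\e/m .
\]
\end{lemma}

\begin{proof}
Drop the conditions $\ell_J=b_J$ with $J\not\subseteq I$ one at a time,
largest faces first. When the turn of $J$ comes, every other remaining
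condition belongs to a face that does not contain $J$. Fix the coordinates
outside $J$ and all coins but $\omega_J$. Those other conditions then say that
$x_J$ lies in a certain cylinder intersection. So the condition $\ell_J=b_J$
may be replaced by the factor $1/m_J$, with an additive error of at most
$\e/m$. There are fewer than $2^k$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $I$ range over the $k$ faces of size $k-1$. The projection $S\to S_I$ is a
bijection, so $\Pr[x_I\in S_I]=p$. Define $c_I$ to be $1$ on $S_I$ and $2$
elsewhere, and put $\e=p/(k2^{k+4})$. By Theorem~\ref{thm:labels} there is an
$\e$-uniform $(k-1)$-labeling $\ell$ that $\e$-predicts every $c_I$. Let $m$
be its size. We show that $\Pr[x\in\bar S]\ge1/(2m)$.

Let $\theta_I(b)=\Pr[x_I\notin S_I\mid\ell^I=b^I]$, taken to be $0$ if the
condition has probability zero. Given $\ell^I$, any guess for $c_I$ errs with
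probability at least $\min(\theta_I,1-\theta_I)\ge\theta_I(1-\theta_I)$. Hence
\[
\Ex[\theta_I(\ell)\mid x_I\in S_I]
=\frac1p\,\Ex\bigl[\theta_I(\ell)(1-\theta_I(\ell))\bigr]\le\frac\e p.
\]
Now evaluate the labels at a uniformly random point $z\in S$ in place of $x$.
For each $I$, the point $z_I$ is distributed as $x_I$ conditioned on
$x_I\in S_I$. So the expectation of $\sum_I\theta_I$ at these labels is at
most $k\e/p\le1/4$. Fix $b$ with $\sum_I\theta_I(b)\le1/4$.

Write $P=\Pr[\ell=b]$ and $\xi=2^k\e/m\le1/(16km)$. Lemma~\ref{lem:count} for
the empty face gives $P\ge1/m-\xi$. Applying it to the face $I$, first with
$B=[n]^I\setminus S_I$ and then with $B=[n]^I$, gives
\[
\Pr[\ell=b,\ x_I\notin S_I]
\le\theta_I(b)\,\kappa_I\Pr[\ell^I=b^I]+\xi\le\theta_I(b)P+2\xi .
\]
By the union bound,
\[
\Pr[x\in\bar S]\ge\frac34P-2k\xi\ge\frac3{4m}-3k\xi\ge\frac1{2m}.
\]
It remains to check that the labeling can be chosen with
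$2m\le\Ack_{k-1}(O(\log(2/p)))$, which we do in the next subsection.
\end{proof}

Since $m$ can be bounded in terms of $k$ and $p$ alone, it is already proved
that $\alpha_k(f)=o(n^{k-2}N)$, and that $D_k(f)\to\infty$ for permutations.

\subsection{The Rate}\label{sec:rate}

Call a function of an integer $w\ge2$ \emph{$d$-bounded} if it is at most an
$O(1)$-fold iterate of $\Ack_d$. Since $\Ack_d(w)\ge2^w$, this class contains
the polynomials and $2^w$, and is closed under sums, products and composition.
We claim that $B_d(w)=M_d(w,1/w)$ is $d$-bounded for $1\le d<k$. For $d=1$,
\eqref{eq:size} gives $B_1(w)\le\mu^k$, which is polynomial in $w$.

Let $d\ge2$, and consider the construction of Section~\ref{sec:induction} with
$T\le w$, $1/\e\le w$ and $\gamma\le1$. Put
$y_t=\max(2^{s_t},\lceil1/\e'\rceil)$. Then $y_0\le w^{O(1)}$ and
$1/\eta(s_t)\le y_tB_{d-1}(y_t)$. By \eqref{eq:rec} and \eqref{eq:size},
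\[
y_{t+1}\le y_t\,2^{4(y_tB_{d-1}(y_t))^2+1},\qquad m\le y_RB_{d-1}(y_R).
\]
By induction, both right sides are $(d-1)$-bounded functions. Starting from
$1$, we therefore pass $y_0$ after $O(\log w)$ applications of $\Ack_{d-1}$,
and we pass $2m$ after $O(R)$ more. That is,
\begin{equation}\label{eq:ack}
2m\le\Ack_d\bigl(O(R+\log w)\bigr).
\end{equation}
With $\sigma=1$ and $h=2^kT$ we have $R\le w^{O(1)}$, and the claim follows.

In the proof of Theorem~\ref{thm:closure} we have $d=k-1$ and $T=2$, and each
$c_I$ differs from $2$ with probability $p$. So at this top level we may run
the construction with $\sigma=p$ and $h=kp\ln(e/p)$. Since $\e=\Theta(p)$, we
get $\gamma=\Theta(p)$ and $\gamma\le1$. Hence
$R=\lceil h/\gamma\rceil=O(\log(2/p))$. Now \eqref{eq:ack} with
$w=\lceil1/\e\rceil$ is the required bound. This completes the proofs of
Theorems~\ref{thm:closure} and~\ref{thm:main}. \qed

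\medskip
The removal lemma for simplices is a by-product.

\begin{corollary}
Let $G$ be a $k$-partite $(k-1)$-uniform hypergraph with parts of size $n$,
and let $0<\e<1$. If $G$ cannot be made free of $k$-cliques by deleting
$\e n^{k-1}$ edges, then it has at least $n^k/\Ack_{k-1}(O(\log(2/\e)))$ such
cliques.
\end{corollary}

\begin{proof}
A maximal family $S$ of edge-disjoint cliques has $k|S|>\e n^{k-1}$ and meets
each line at most once. Every point of $\bar S$ is a clique.
\end{proof}

For $k=3$ this is Fox's bound \cite{Fox}. For larger $k$ it is the simplex
case of a bound anticipated by Moshkovitz and Shapira \cite{MS2}.

\subsection{A Lower Bound on $\chi_3$}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
View $f$ as an $n\times n$ array in which cell $(i,j)$ holds the symbol $z$
with $f(i,j,z)=1$. Cover $f^{-1}(1)$ by $L$ cylinder intersections contained
in it, and color each cell by one of them that contains $(i,j,z)$. Suppose
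that the cells $(i,j')$ and $(i',j)$, with $j'\ne j$, have the same symbol $z$
and the same color. Then $(i,j)$ has a different color. Otherwise $(i,j,z)$
would lie in that cylinder intersection, and $z$ would occur twice in row $i$.

Put $K=3NL$ and $n_t=K(n/K)^{2^t}$, so that $n_0=n$ and
$n_{t+1}=n_t^2/K<n_t$. The theorem says that $n_L<1$. Assume the contrary. We
find, for each $t\le L$, a square subarray of side at least $n_t$ that misses
$t$ colors. For $t=L$ this is absurd.

For $t=0$ take the whole array. Given the subarray for some $t<L$, choose in
it $g\ge n_t^2/(NL)=3n_{t+1}\ge3$ cells with the same symbol and the same
color. They lie in distinct rows and columns. The rows of $\lfloor g/2\rfloor$
of them and the columns of $\lfloor g/2\rfloor$ others span a subarray that
misses this color too. Its side is $\lfloor g/2\rfloor\ge g/3\ge n_{t+1}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

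Each additional player costs our proof one level of the Ackermann hierarchy,
through the recursion \eqref{eq:rec}. The rate stated in \cite{LPS} is
therefore left open.

\begin{question}
Is $\alpha_k(f)=O(n^{k-2}N/\log^*n)$ for every linjection when $k\ge4$?
\end{question}

A positive answer for all $k$ would give tower-type bounds for the
multidimensional Szemer\'edi theorem. The lower bounds for hypergraph
regularity in \cite{MS2} suggest that it will not come from improving
Theorem~\ref{thm:labels}.

\begin{question}
For $k\ge4$, can one prove that $\chi_k(f)\to\infty$ for all permutations by a
pure coloring argument, as in Theorem~\ref{thm:three}?
\end{question}

Such an argument might also yield a better bound on $D_k(f)$.

\end{document}
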